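\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\spn}{span}

\title{\bf Degree Conditions for Graph Rigidity\\ by Counting Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jord\'an, Liu, and Vill\'anyi proved that every $n$-vertex graph with minimum degree at least $\frac n2+d-1$ is generically rigid in $\R^d$. We give a short proof of this theorem. A non-trivial infinitesimal motion yields a sparse symmetric matrix, and we bound the transcendence degree of its entries from above and from below. The only fact used from rigidity theory is the equivalence of generic rigidity and infinitesimal rigidity.

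The proof gives a stronger statement: it suffices that $\deg(u)+\deg(v)\geq n+\frac{3d}{2}-2$ for all non-adjacent pairs $u,v$. With one further lemma, we show that the optimal minimum degree bound $\lceil\frac{n+d-2}{2}\rceil$, previously known for $n\geq 29d$, holds for $n\geq 5d$.
\end{abstract}

\section{Introduction}

Placing the vertices of a graph $G=(V,E)$ at points $p_v\in\R^d$ gives a {\it framework} $(G,p)$. It is {\it rigid} if every continuous motion of the points that keeps the edge lengths fixed keeps all pairwise distances fixed, and it is {\it generic} if the $d|V|$ coordinates of the points are algebraically independent over $\Q$. Either all generic frameworks of $G$ in $\R^d$ are rigid or none is \cite{AR}. In the first case $G$ is said to be {\it $d$-rigid}.

Let $\delta(G)$ be the minimum degree of $G$, and let $\eta(G)$ be the minimum of $\deg(u)+\deg(v)$ over all pairs of distinct non-adjacent vertices, with $\eta(G)=\infty$ if $G$ is complete. This paper concerns the following question.

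\begin{question}
How large must $\delta(G)$, or $\eta(G)$, be to force an $n$-vertex graph $G$ to be $d$-rigid?
\end{question}

As in \cite{JLV}, we denote the least integers that suffice by $f(n,d)$ and $g(n,d)$, respectively. For $n>d$, two cliques of almost equal size that share $d-1$ vertices form a graph which is not $d$-connected, and so not $d$-rigid. Hence
\begin{equation}\label{eq:conn}
f(n,d)\geq\left\lceil\frac{n+d-2}{2}\right\rceil .
\end{equation}
Krivelevich, Lew, and Michaeli \cite{KLM1} conjectured an upper bound of the form $\frac n2+Kd$, where $K$ is an absolute constant, and in \cite{KLM} they proved such a bound for $d=O(n/\log^2 n)$. Jord\'an, Liu, and Vill\'anyi settled the conjecture with $K=1$.

\begin{theorem}\label{thm:JLV}{\rm\cite[Theorem 1.2]{JLV}}
For all positive integers $n$ and $d$, we have $f(n,d)\leq\frac n2+d-1$.
\end{theorem}

This theorem is an ingredient of recent results on the rigidity of random graphs \cite{JLV,KLM3}. Our purpose is to give it a simple proof. The argument handles degree sums at no extra cost, and it lowers the coefficient of $d$ in the minimum degree bound from $1$ to $\frac34$.

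\begin{theorem}\label{thm:main}
Let $d\geq1$. Every $n$-vertex graph $G$ with $\eta(G)\geq n+\frac{3d}{2}-2$ is $d$-rigid.
\end{theorem}

Theorem \ref{thm:main} also implies the bound $g(n,d)\leq n+3d-3$ of \cite[Theorem 1.6]{JLV}.

Equality in \eqref{eq:conn} was proved for $n\geq d(2d+1)+2$ in \cite{KLM}, and for $n\geq 29d$ in \cite[Theorem 1.3]{JLV}. One additional lemma gives it in a wider range.

\begin{theorem}\label{thm:tight}
We have $f(n,d)=\lceil\frac{n+d-2}{2}\rceil$ whenever $n\geq 5d$.
\end{theorem}

The proof of Theorem \ref{thm:JLV} in \cite{JLV}, which is the only earlier proof we know of, combines induction on $d$ with the analysis of an extremal counterexample. It uses Whiteley's coning and vertex splitting theorems, and a series of rank estimates in rigidity matroids of dimension up to $2d-1$. The result for $n\geq 29d$ also needs the probabilistic method of rank contributions \cite{JJV,vill}. We use none of these tools. If $G$ is not $d$-rigid, then there is a non-zero symmetric matrix $M$, supported on the non-edges of $G$, whose quadratic form vanishes on a generic subspace of codimension $d+1$. Let $r$ be the rank of $M$. Since the subspace is generic, $M$ has at least $\frac r2(n-\frac{3d}{2}-1)$ algebraically independent entries. But $M$ is determined by $r$ of its rows, and the degree condition leaves too few non-zero entries in these rows.

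Each step has a precedent. The passage from $G$ to $M$ (Lemma \ref{lem:flex}) is a form of the duality between rigidity matroids and symmetric tensor matroids, due to Brakensiek, Dhar, Gao, Gopi, and Larson \cite{BDGGL}; see also \cite{JT}. The lower bound (Lemma \ref{lem:lower}) is a version of the classical dimension count for linear spaces on a quadric, see \cite[Lecture 22]{Harris}. The idea of encoding a low-rank matrix by sparse row and column bases (Lemma \ref{lem:upper}) was used by Golovnev, Regev, and Weinstein \cite{GRW} in their work on minrank. Our contribution is to compare these two counts, and to sharpen the second one in Lemma \ref{lem:dense}. We prove all of these lemmas in full.

\subsubsection*{Paper organization and notation}

Section \ref{sec:prelim} recalls the standard facts that we need. Theorems \ref{thm:JLV} and \ref{thm:main} are proved in Section \ref{sec:main}, and Theorem \ref{thm:tight} in Section \ref{sec:tight}. Section \ref{sec:concl} gives a consequence for very dense graphs.

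Graphs are finite and simple, and $d$ is a positive integer. In a graph $H$, the number of edges induced by a vertex set $U$ is $i_H(U)$, and the number of neighbours of a vertex $v$ in $U$ is $e_H(v,U)$. All matrices are real. The submatrix of $M$ with row set $I$ and column set $J$ is $M[I,J]$.

\section{Preliminaries}\label{sec:prelim}

The following form of the theorem of Asimow and Roth is all that our proofs of rigidity take from the literature.

\begin{theorem}\label{thm:AR}{\rm\cite{AR}}
Let $(G,p)$ be a generic framework in $\R^d$ with at least $d+2$ vertices. If $G$ is not $d$-rigid, then there is a map $q:V\to\R^d$ such that $\langle p_u-p_v,q_u-q_v\rangle$ is zero for every edge $uv$ of $G$, and non-zero for some pair $u,v\in V$.
\end{theorem}

\subsection{Transcendence degree}

Let $X$ and $Y$ be finite lists of real numbers, vectors or matrices. We write $\td(X)$ for the transcendence degree of $\Q(X)$ over $\Q$, that is, the largest number of algebraically independent entries of $X$. We call $X$ {\it generic} if all its entries together are algebraically independent. The transcendence degree of $\Q(X,Y)$ over $\Q(Y)$ is denoted by $\td(X\mid Y)$. It does not increase when $Y$ is enlarged, and
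$$\td(X,Y)=\td(Y)+\td(X\mid Y).$$

Suppose that a vector $x$ lies in an $s$-dimensional linear subspace $S\subseteq\R^n$ defined over $\Q(Y)$. Writing $x$ in a basis of $S$ with entries in $\Q(Y)$ shows that $\td(x\mid Y)\leq s$. If $x$ is also a zero of a polynomial over $\Q(Y)$ that does not vanish identically on $S$, then its $s$ coordinates in this basis are algebraically dependent over $\Q(Y)$, and so $\td(x\mid Y)\leq s-1$.

\subsection{Symmetric matrices}

Let $M$ be a symmetric matrix with rows and columns indexed by $V$. A subspace $S\subseteq\R^V$ is {\it isotropic} if $x^\T Mx=0$ for all $x\in S$, or equivalently, if $x^\T My=0$ for all $x,y\in S$. A set $U\subseteq V$ is a {\it basis of $M$} if the columns indexed by $U$ form a basis of the column space.

\begin{lemma}\label{lem:linalg}
Let $M$ be a symmetric matrix of rank $r$.\\
(a) Every isotropic subspace has codimension at least $r/2$.\\
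(b) If $U$ is a basis of $M$, then $M[U,U]$ is invertible and $M=M[V,U]\,M[U,U]^{-1}M[U,V]$.
\end{lemma}

\begin{proof}
(a) Extend a basis of an isotropic subspace of codimension $c$ to a basis of $\R^V$. In this basis, the non-zero entries of the matrix of the form are covered by $c$ rows and $c$ columns. Thus $r\leq 2c$.

(b) Write $M=M[V,U]\,C$. Then $M[U,V]=M[U,U]\,C$. The left-hand side has rank $r$ by symmetry, so $M[U,U]$ is invertible and $C=M[U,U]^{-1}M[U,V]$.
\end{proof}

\section{A degree sum condition for $d$-rigidity}\label{sec:main}

We first attach a matrix to each non-rigid graph and bound its transcendence degree from both sides (Subsection \ref{subsec:flex}). Comparing the bounds then proves Theorems \ref{thm:JLV} and \ref{thm:main} (Subsection \ref{subsec:proof}).

\subsection{Properties of flex matrices}\label{subsec:flex}

Let $G=(V,E)$ be a graph on $n\geq d+2$ vertices. For the rest of the paper we put
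$$\ell=n-d-1.$$
A {\it flex matrix} of $G$ is a non-zero symmetric $V\times V$ matrix $M$ such that
\begin{itemize}
\item[(i)] $M_{uv}=0$ whenever $u=v$ or $uv\in E$, and
\item[(ii)] $A^\T MA=0$ for some generic $n\times\ell$ matrix $A$.
\end{itemize}
The {\it support graph} of $M$ is the graph on $V$ whose edges are the pairs $uv$ with $M_{uv}\neq0$. It is a subgraph of the complement of $G$.

\begin{lemma}\label{lem:flex}
If $G$ is not $d$-rigid, then it has a flex matrix.
\end{lemma}

\begin{proof}
Take a generic triple of matrices $X,Y,Z$ of sizes $\ell\times\ell$, $(d+1)\times\ell$ and $(d+1)\times(d+1)$. Define two matrices with rows indexed by $V$ by
$$A=\begin{pmatrix}X\\ YX\end{pmatrix},\qquad P=\begin{pmatrix}-Y^\T Z\\ Z\end{pmatrix}.$$
Then $A^\T P=0$. Since $\Q(A)=\Q(X,Y)$ and $\Q(P)=\Q(Y,Z)$, each of $A$ and $P$ is generic. Write row $v$ of $P$ as $t_v(1,p_v)$, where $t_v\neq0$ and $p_v\in\R^d$. Then $p$ is generic too. Let $q$ be given by Theorem \ref{thm:AR}, and set
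$$M_{uv}=t_ut_v\langle p_u-p_v,q_u-q_v\rangle .$$
This matrix is non-zero and symmetric, and it satisfies (i). Expanding the inner product gives $M=PQ^\T+QP^\T$, where row $v$ of $Q$ is $t_v(\langle p_v,q_v\rangle,-q_v)$. Hence $A^\T MA=0$.
\end{proof}

Property (ii) forces a flex matrix to have many algebraically independent entries.

\begin{lemma}\label{lem:lower}
Let $M$ be a flex matrix of rank $r$. Then there is an integer $j$ with $0\leq j\leq\min(\ell,\frac r2)$ and $r-j-1\leq d$ such that
\begin{equation}\label{eq:lower}
\td(M)\geq\binom{j+1}{2}+(\ell-j)\frac r2=\frac{r\ell-j(r-j-1)}{2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be as in (ii), and let $j$ be the rank of $MA$. Order the columns $a_1,\dots,a_\ell$ of $A$ so that $Ma_1,\dots,Ma_j$ are linearly independent. The subspace
$$S=\ker M+\spn(a_1,\dots,a_j)$$
has codimension $r-j$. It contains all $\ell$ columns of $A$, so $r-j\leq d+1$. It is isotropic, so $r-j\geq\frac r2$ by Lemma \ref{lem:linalg}(a). Thus $j\leq\frac r2$.

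We now adjoin the columns to $M$ one at a time. Let $\tau_i=\td(a_i\mid M,a_1,\dots,a_{i-1})$. For $i>j$, the fact that $a_i\in S$ gives $\tau_i\leq n-\frac r2$. For $i\leq j$, the vector $a_i$ lies in the subspace
$$S_i=\{x\in\R^V: x^\T Ma_1=\dots=x^\T Ma_{i-1}=0\},$$
and it is a zero of the polynomial $x^\T Mx$. Since $S_i$ has codimension $i-1<\frac r2$, this polynomial does not vanish identically on $S_i$, by Lemma \ref{lem:linalg}(a). Hence $\tau_i\leq n-i$. As $A$ is generic, we obtain
$$n\ell\leq\td(M,A)=\td(M)+\sum_{i=1}^{\ell}\tau_i\leq\td(M)+n\ell-\binom{j+1}{2}-(\ell-j)\frac r2,$$
which is \eqref{eq:lower}.
\end{proof}

A flex matrix $M$ is {\it normalized} at a basis $U$ if some entry of $M[U,U]$ equals $1$. For any given basis this can be arranged by multiplying $M$ by a non-zero constant.

\begin{lemma}\label{lem:upper}
Let $M$ be a flex matrix with support graph $H$, normalized at a basis $U$. Then
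$$\td(M)+1\leq\sum_{u\in U}\deg_H(u)-i_H(U).$$
\end{lemma}

\begin{proof}
The right-hand side counts the edges of $H$ that meet $U$. By Lemma \ref{lem:linalg}(b), the entries of $M$ on these edges generate $\Q(M)$. One of them equals $1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:JLV} and \ref{thm:main}}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\eta(G)\geq n+\frac{3d}{2}-2$ and that $G$ is not $d$-rigid. Then $G$ is not complete, so $\eta(G)\leq2n-4$, which gives $n\geq d+2$. By Lemma \ref{lem:flex}, $G$ has a flex matrix $M$, and we normalize it at some basis $U$. Let $r=|U|$, and let $H$ be the support graph of $M$. In Lemma \ref{lem:lower} we have $j(r-j-1)\leq\frac r2\cdot d$, so
\begin{equation}\label{eq:main}
\td(M)\geq\frac r2\Big(\ell-\frac d2\Big)=\frac r2\Big(n-\frac{3d}{2}-1\Big).
\end{equation}

Since $\det M[U,U]\neq0$, there is a permutation $\sigma$ of $U$ with $M_{u\sigma(u)}\neq0$ for all $u\in U$. Thus $H[U]$ has no isolated vertex, and $i_H(U)\geq\frac r2$. Moreover, $u$ and $\sigma(u)$ are distinct and non-adjacent in $G$, so
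$$\deg_H(u)+\deg_H(\sigma(u))\leq 2(n-1)-\eta(G)\leq n-\frac{3d}{2}.$$
Summing over $u\in U$ and applying Lemma \ref{lem:upper}, we get
$$\td(M)+1\leq\frac r2\Big(n-\frac{3d}{2}\Big)-\frac r2 .$$
This contradicts \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JLV}]
Let $\delta(G)\geq\lfloor\frac n2\rfloor+d-1$, so that $\eta(G)\geq n+2d-3$. For $d\geq2$, Theorem \ref{thm:main} applies. For $d=1$, any two non-adjacent vertices have a common neighbour, so $G$ is connected, that is, $1$-rigid.
\end{proof}

\section{Tight minimum degree bound for $n\geq5d$}\label{sec:tight}

So far the basis $U$ was arbitrary. We now choose it to induce as many edges of the support graph as possible. If it induces many edges, then Lemma \ref{lem:upper} is already strong enough for Theorem \ref{thm:tight}. The next lemma covers the case when it induces few.

\subsection{Bases with the most edges}

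\begin{lemma}\label{lem:dense}
Let $M$ be a flex matrix of rank $r$ whose support graph $H$ has maximum degree at most $\Delta$. Let $U$ be a basis of $M$ that maximizes $e=i_H(U)$, and suppose that $M$ is normalized at $U$. Then
$$\td(M)+1\leq e+\sqrt{2e\Delta(n-r)}.$$
\end{lemma}

\begin{proof}
Put $B=M[U,U]$. For $v\in V-U$, define
$$y^v=M[U,\{v\}],\qquad c^v=B^{-1}y^v,\qquad \pi_v=\td(y^v\mid B).$$
By Lemma \ref{lem:linalg}(b), column $v$ of $M$ equals $M[V,U]\,c^v$, and $\Q(M)$ is generated by $B$ and the vectors $y^v$. Since $\td(B)\leq e-1$, we have
\begin{equation}\label{eq:pi}
\td(M)+1\leq e+\sum_{v\in V-U}\pi_v .
\end{equation}

\begin{claim}\label{claim:exchange}
Let $u\in U$ and $v\in V-U$. If $c^v_u\neq0$, then $\pi_v\leq e_H(u,U)$.
\end{claim}

\begin{proof}
The quadratic form $y\mapsto y^\T B^{-1}y$ takes the value $M_{vv}=0$ at $y^v$, and its partial derivative with respect to $y_u$ at this point is $2c^v_u\neq0$. So $y^v_u$ is algebraic over the field generated by $B$ and the other coordinates of $y^v$. It follows that $\pi_v\leq e_H(v,U-u)$. As $c^v_u\neq0$, the set $U-u+v$ is also a basis of $M$, and the choice of $U$ gives $e_H(v,U-u)\leq e_H(u,U)$.
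\end{proof}

Fix an integer $k\geq1$, and let $U_k=\{u\in U: e_H(u,U)\geq k\}$. The columns of $M[U,U_k]$ are linearly independent, so there is a set $R_k\subseteq U$ of size $|U_k|$ for which $M[R_k,U_k]$ is invertible. Suppose that $\pi_v\geq k$. Then $c^v$ is a non-zero vector supported on $U_k$, by Claim \ref{claim:exchange}, and therefore
$$y^v=M[U,U_k]\,M[R_k,U_k]^{-1}M[R_k,\{v\}].$$
This shows that $\pi_v\leq e_H(v,R_k)$. Each vertex of $R_k$ has at most $\Delta$ neighbours in $H$, so
$$\sum_{v:\,\pi_v\geq k}\pi_v\leq\Delta|R_k|=\Delta|U_k|.$$
Summing over $k\geq1$ gives $\sum_{v\in V-U}\pi_v^2\leq\Delta\sum_{u\in U}e_H(u,U)=2e\Delta$. The lemma now follows from \eqref{eq:pi} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}}

By \eqref{eq:conn}, it remains to show that a graph $G$ on $n\geq5d$ vertices with $\delta(G)\geq\frac{n+d-2}{2}$ is $d$-rigid.

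\begin{proof}[Proof of Theorem \ref{thm:tight}]
Suppose that $G$ is not $d$-rigid, and put $m=n-d=\ell+1$. By Lemma \ref{lem:flex}, $G$ has a flex matrix $M$. Let $r$ be its rank. Its support graph has maximum degree at most $n-1-\delta(G)\leq\frac m2$. Choose $U$ and $e$ as in Lemma \ref{lem:dense}, and normalize $M$ at $U$.

Since $j(r-j-1)\leq\frac{(r-1)^2}{4}$, Lemma \ref{lem:lower} gives
$$\td(M)+1\geq\frac{r(m-1)}{2}-\frac{(r-1)^2}{8}+1=\frac{rm}{2}-\frac{r^2}{7}+\frac{(r-7)^2}{56}\geq\frac{rm}{2}-\frac{r^2}{7}.$$
Lemma \ref{lem:upper} gives $\td(M)+1\leq\frac{rm}{2}-e$. Hence $e\leq\frac{r^2}{7}$. Lemma \ref{lem:dense} and the inequality of arithmetic and geometric means now yield
$$\frac{rm}{2}-\frac{r^2}{7}\leq\frac{r^2}{7}+r\sqrt{\frac{m(n-r)}{7}}\leq\frac{r^2}{7}+r\Big(\frac m8+\frac{2(n-r)}{7}\Big).$$
The terms in $r^2$ cancel, leaving $\frac{3m}{8}\leq\frac{2n}{7}$. This says that $5n\leq21d$, contrary to $n\geq5d$.
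\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Very dense graphs}

Haslegrave, Michaeli, and Nixon \cite[Conjecture 1.7]{HMN} conjectured that an $n$-vertex graph whose complement has maximum degree $o(n)$ is rigid in dimension $(1-o(1))n$. This follows by using the two summands in \eqref{eq:lower} separately.

\begin{cor}
Let $G$ be an $n$-vertex graph whose complement has maximum degree at most $\Delta$. If $1\leq d\leq n-1-2\Delta-\sqrt{n\Delta}$, then $G$ is $d$-rigid.
\end{cor}

\begin{proof}
Suppose not. Then $\Delta\geq1$ and $n\geq d+2$, so $G$ has a normalized flex matrix $M$, of rank $r$ say. We have $\td(M)\leq r\Delta$ by Lemma \ref{lem:upper}, and $\td(M)\leq\frac{n\Delta}{2}$ by counting all edges of the support graph. Both summands in \eqref{eq:lower} are non-negative, so $\ell-j\leq2\Delta$ and $j(j+1)\leq n\Delta$. Thus $n-d-1=\ell<2\Delta+\sqrt{n\Delta}$, a contradiction.
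\end{proof}

\subsection{Remaining questions}

Our results do not settle the conjecture of Krivelevich, Lew, and Michaeli \cite[Conjecture 1]{KLM} on $f(n,d)$ in the range $n<5d$. Lemma \ref{lem:dense} needs a bound on every individual degree of the support graph, so our proof of Theorem \ref{thm:tight} does not carry over to degree sums. The equality $g(n,d)=n+d-2$ is proved in \cite{JLV} for $n\geq d(d+2)$, and conjectured there for $n>2d+2$.

\end{document}
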